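\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}

\title[Intersection points of a sparse hypersurface with a curve]{A nearly linear bound on the number of positive intersection points of a sparse hypersurface with a curve, for most supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The best known bound on the number of positive solutions of a system in two variables made of a trinomial and a polynomial with $t$ terms is cubic in $t$. We prove that for most supports the maximum over all coefficients is of order $t$, up to a power of $\log t$. More generally, we obtain a nearly linear bound for the intersection of any real algebraic curve with a hypersurface having $t$ terms, random exponents and arbitrary coefficients.
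\end{abstract}

\maketitle

\section{Introduction}

By Descartes' rule of signs, a polynomial in one variable with $t$ terms has at most $t-1$ positive roots, even if its exponents are real numbers. For systems, the general bounds of A.~Khovanskii~\cite{Kho} and of F.~Bihan and F.~Sottile~\cite{BS} are exponential in the square of the number of monomials. The case closest to Descartes' is that of one equation with $t$ terms restricted to a simple curve, and one would like to know whether the number of solutions then remains linear in $t$.

This is so for a line in the plane and integer exponents. M.~Avenda\~no~\cite{A} obtained the bound $6t-4$ on the number of real solutions, when it is finite, and F.~Bihan and B.~El Hilany~\cite{BE} lowered it to $6t-7$. Their proofs count sign changes of coefficients and do not apply to real exponents. Yet non-integer exponents appear as soon as the line is replaced by a trinomial curve, since a monomial change of coordinates is needed to turn this curve into a line. For a trinomial and a polynomial with $t$ terms, T.-Y.~Li, J.~M.~Rojas and X.~Wang~\cite{LRW} bounded the number of isolated positive solutions by $2^t-2$. Using Wronskians, P.~Koiran, N.~Portier and S.~Tavenas~\cite{KPT1} obtained a cubic bound. It was refined in~\cite{MR}, and then by B.~El Hilany and S.~Tavenas~\cite{ET} to
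$$\frac{t^3}{3}-\frac{3t^2}{2}+\frac{25t}{6}-3 .$$
For a plane curve of degree $d$, the bound $O(d^3t+d^2t^3)$ of~\cite{KPT2} is again cubic in $t$.

We show that for most supports the correct exponent of $t$ is one, for every curve and in every dimension. Let $X\subset\R^n$ be a real algebraic curve, and let $X_+$ be the set of its points with positive coordinates. For $p_1,\dots,p_t\in\R^n$, denote by $N_X(p_1,\dots,p_t)$ the supremum, over all non-zero $c\in\R^t$, of the number of points $x\in X_+$ such that
$$c_1x^{p_1}+\dots+c_tx^{p_t}=0 .$$

\begin{theorem}\label{T:main}
For every real algebraic curve $X\subset\R^n$ there is a constant $C$ with the following property. Let $t\geq2$, $\Delta\geq1$, $\kappa\geq1$ and $0<\delta\leq1/2$, and put $M=t\Delta\kappa/\delta$. Let $S$ be an invertible real $n\times n$ matrix with $\|S\|\leq\Delta$ and $\|S^{-1}\|\leq\Delta$. Let $\xi_1,\dots,\xi_t$ be random points of $[0,1]^n$ whose $nt$ coordinates $\xi_{ij}$ are independent and satisfy
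\begin{equation}\label{E:spread}
\Prob(\xi_{ij}\in J)\leq\kappa|J|+\varepsilon\quad\text{for every interval }J,
\end{equation}
where $0\leq\varepsilon\leq M^{-C}$. Then, with probability at least $1-\delta$,
$$N_X(S\xi_1,\dots,S\xi_t)\leq C\,t\,\bigl(\kappa\log^2M+\log^9M\bigr).$$
\end{theorem}

For $\kappa=1$ this covers exponents chosen uniformly in a parallelepiped, whose size and shape enter only through a logarithm. Larger values of $\kappa$ allow an arbitrary support perturbed at the relative scale $1/\kappa$. The term $\varepsilon$ allows discrete distributions. It gives the following statement on polynomials, where the bound does not depend on the degree and is optimal up to the logarithmic factor.

\begin{theorem}\label{T:trinomial}
There is an absolute constant $C$ with the following property. Let $t\geq2$, $0<\delta\leq1/2$, and let $D\geq(t/\delta)^C$ be an integer. For all but a fraction $\delta$ of the lists $(a_0,a_1,a_2,p_1,\dots,p_t)$ of points of $\{0,\dots,D\}^2$, the maximal number of positive solutions of
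$$b_0x^{a_0}+b_1x^{a_1}+b_2x^{a_2}=c_1x^{p_1}+\dots+c_tx^{p_t}=0,$$
over all real coefficients with $b_0b_1b_2\neq0$ and $c\neq0$, lies between $t-1$ and $C\,t\log^9(t/\delta)$.
\end{theorem}

The coefficients are chosen after the support and may depend on it in any way. This distinguishes these results from bounds on the expected number of solutions for random coefficients, such as~\cite{BET}. They do not follow from genericity either, because non-degenerate solutions persist under a small enough change of the exponents. On the other hand, we do not settle the worst case: for the exceptional supports we obtain nothing better than the cubic bound.

The proof rests on a bound for the cancellation in a sum of $s$ monomials along the curve. If one exponent moves on a coordinate line, the resulting monomials are ordinary exponentials of a single function, up to a common factor. Hence few of them can be close to the span of the other terms, and the cancellation is at most $M^{O(s)}$. Bounding all linear combinations through the distance from one vector to the span of the others is a standard device for random matrices, see~\cite{RV}. Jensen's formula then counts the zeros on short pieces of the curve. Where the slope of the largest term changes quickly, the counts add up to a telescoping sum. Elsewhere only $O(\log M)$ terms matter, and we apply the cubic bound to these terms alone.

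\section{Preliminary results}

From now on the curve $X$ is fixed, and implied constants depend only on $X$. A \emph{monomial} is a function $cx^p$ with $c\in\R\setminus\{0\}$ and $p\in\R^n$. For $w\in\C^n$ we put $|w|=\sum|w_j|$, so that $|\langle\xi,w\rangle|\leq|w|$ for $\xi\in[-1,1]^n$.

The real part of the normalization of the projective closure of $X$ is compact. Taking real local parameters on it, we find finitely many maps $z\mapsto x(z)$ from $]0,20]$ to $X_+$, called \emph{branches}, such that the images of $]0,1]$ cover all but finitely many points of $X_+$, and
$$\log x(z)=m\log z+h(z).$$
Here $m\in\Z^n$, and $h$ is holomorphic near the disc $|z|\leq20$ and real on the real axis. Choosing the parameters on small enough discs, we may assume that the vector $g(z)=m+zh'(z)$ does not vanish for $0<|z|\leq20$.

Let $f_1,\dots,f_k$ be linearly independent real analytic functions on an interval, and let $W_j$ be the Wronskian of $f_1,\dots,f_j$. Denote by $Z$ the number of zeros in the interval, counted with multiplicities. M.~Voorhoeve and A.~van der Poorten~\cite{VP} proved that
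\begin{equation}\label{E:VP}
Z(f_1+\dots+f_k)\leq k-1+2\sum_{j=1}^kZ(W_j),
\end{equation}
see also~\cite[Section~2]{ET}. The next lemma is obtained as in~\cite{KPT1,KPT2}.

\begin{lemma}\label{L:cubic}
On a branch, a sum of at most $k$ monomials either vanishes identically or has $O(k^3)$ zeros with $0<z<2$.
\end{lemma}

\begin{proof}
We may assume that the monomials $f_i$ are linearly independent on the branch. Fix a non-zero rational vector field $\partial$ on the corresponding component of the normalization. The functions $\partial^rf_i/f_i$ are rational, and their poles lie in a fixed finite set and have order $O(r)$. Thus the Wronskian of $f_1,\dots,f_j$ with respect to $\partial$, divided by $f_1\cdots f_j$, is a non-zero rational function of degree $O(j^2)$. Replacing $\partial$ by $d/dz$ multiplies the Wronskian by $(\partial z)^{-j(j-1)/2}$. Hence $Z(W_j)=O(j^2)$, and we conclude by~\eqref{E:VP}.
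\end{proof}

Given monomials $f_1,\dots,f_t$ and a branch, we call a non-empty set $I$ of indices \emph{leading} if there is a point $z\in\,]0,2[$ at which $|f_i|>|f_j|$ for all $i\in I$ and $j\notin I$. We count leading sets by the sampling argument of K.~Clarkson and P.~Shor~\cite{CS}.

\begin{lemma}\label{L:leading}
There are $O(kt\log 2t)$ leading sets with at most $k$ elements.
\end{lemma}

\begin{proof}
A small change of the coefficients keeps all leading sets leading. So we may assume that the graphs of the $|f_i|$ cross transversally and that no three of them meet. Two graphs cross $O(1)$ times by Lemma~\ref{L:cubic}. Consider a maximal interval on which $I$ is leading. Its left endpoint is either $0$, which happens for at most one set of each size, or a crossing with exactly $|I|-1$ graphs above it, which then determines $I$. It suffices therefore to bound the number $V$ of crossings with fewer than $k$ graphs above them.

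Keep each graph independently with probability $q=1/(2k)$. Each of the $V$ crossings is a breakpoint of the upper envelope of the remaining graphs with probability at least $q^2(1-q)^k\geq q^2/2$. The upper envelope of $r$ graphs which pairwise cross $O(1)$ times has $O(r\log 2r)$ breakpoints, by the bounds for Davenport--Schinzel sequences~\cite{SA}. Taking expectations gives $Vq^2=O(qt\log2t)$.
\end{proof}

The following is an elementary form of Tur\'an's inequality~\cite{Tu}.

\begin{lemma}\label{L:turan}
Let $y_0,\dots,y_s\in[0,1]$ be at mutual distances at least $\eta$, and let $\Omega$ be an interval of length $\omega\leq1$ with an endpoint at $0$. For all real numbers $w_0,\dots,w_s$,
$$\max_{v\in\Omega}\Bigl|\sum_{k=0}^sw_ke^{y_kv}\Bigr|\geq\Bigl(\frac{\eta\omega}{11(s+1)}\Bigr)^s\max_k|w_k| .$$
\end{lemma}

\begin{proof}
Choose $v_0=\pm\omega/(s+1)$ in $\Omega$ and put $\zeta_k=e^{y_kv_0}$. These numbers lie in $[1/e,e]$, at mutual distances at least $\eta\omega/(e(s+1))$. Write $\prod_{l\neq k}(T-\zeta_l)/(\zeta_k-\zeta_l)=\sum_r\alpha_rT^r$. Since $e(1+e)<11$, we have $\sum|\alpha_r|\leq(11(s+1)/(\eta\omega))^s$. It remains to note that $w_k=\sum_r\alpha_r\sum_lw_le^{y_lrv_0}$.
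\end{proof}

Finally, we use Jensen's formula in the following form. If $F$ is holomorphic on the disc $|u-u_1|\leq6\rho$, then
\begin{equation}\label{E:jensen}
\#\{u:\ |u-u_1|\leq2\rho,\ F(u)=0\}\leq\log\frac{\max_{|u-u_1|\leq6\rho}|F(u)|}{|F(u_1)|}.
\end{equation}

\section{Proof of Theorem~\ref{T:main}}

Put $L=\log M$. Since $M\geq4$, constants can be absorbed in powers of $M$. The constant $C$ of the theorem is chosen last, so we may assume that $\varepsilon$ is smaller than each of the fixed negative powers of $M$ met below. On a branch we put
$$\ell(z)=S^{T}\bigl(m\log z+h(z)\bigr),\qquad\text{so that}\qquad x(z)^{S\xi}=e^{\langle\xi,\ell(z)\rangle}.$$
We denote by $f$ any sum $\sum c_ix^{S\xi_i}$ with $c\neq0$, and by $f_i$ its non-zero terms. We first deal with the far ends of the branches which leave the positive orthant.

\begin{lemma}\label{L:end}
There is a constant $a$ such that, with probability at least $1-\delta/3$, on each branch with $m\neq0$ every $f$ has at most $t-1$ zeros with $0<z<\exp(-M^a)$.
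\end{lemma}

\begin{proof}
Put $\lambda_i=\langle\xi_i,S^Tm\rangle$. Some coordinate of $S^Tm$ has modulus at least $1/(n\Delta)$. By~\eqref{E:spread}, with probability at least $1-\delta/3$ the $\lambda_i$ are at mutual distances at least $M^{-O(1)}$ on all these branches.

In the variable $v=\log z$, the terms of $f$ are constant multiples of $e^{\lambda_iv}(1+\epsilon_i(v))$, where $\epsilon_i$ is holomorphic and $|\epsilon_i(v)|=O(\Delta|e^v|)$ for $\operatorname{Re}v\leq-L$. Let $v\leq-L-1$ be real and let $r<t$. By Cauchy's estimate on a disc of radius one, the $r$-th derivative of this function, divided by $e^{\lambda_iv}$, differs from $\lambda_i^r$ by at most $\exp(v+M^{O(1)})$. When these errors are at most one, the Wronskian of any subfamily, divided by $\prod e^{\lambda_iv}$, thus differs from a Vandermonde determinant by at most $\exp(v+M^{O(1)})$. This determinant has modulus at least $M^{-O(t^2)}\geq\exp(-M^{O(1)})$. So for $a$ large no Wronskian vanishes when $v<-M^a$, and~\eqref{E:VP} applies.
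\end{proof}

Put $z_0=\exp(-M^a)$ if $m\neq0$, and $z_0=1/M$ if $m=0$. An \emph{arc of speed $\Lambda$} is a holomorphic map $\gamma(u)=\ell(z(u))$ on the disc $|u|<20$ such that
$$\Lambda/2\leq|\gamma'(u)|\leq2\Lambda,$$
where $z(u)$ maps $]-20,20[$ increasingly into $]0,2[$. It \emph{covers} the interval $z([-1,1])$. By Cauchy's estimate,
\begin{equation}\label{E:curvature}
|\gamma''(u)|\leq\Lambda\quad\text{for }|u|\leq10 .
\end{equation}

\begin{lemma}\label{L:cover}
On each branch, the interval $[z_0,1]$ is covered by $O(L)$ arcs with speeds between $M^{-O(1)}$ and $M^{O(1)}$. If $m=0$, one of them satisfies $z(0)=z_0$ and $z(1)\leq2z_0$.
\end{lemma}

\begin{proof}
Put $z_1=M^{-b}$, where $b=1$ if $m=0$, and $b$ is a large constant otherwise. We first cover $[z_1,1]$.

We have $\ell'(z)=S^Tg(z)/z$. Each non-zero coordinate $q$ of $S^Tg$ lies in the span of the coordinates of $g$. This space is fixed and finite-dimensional, so $\max_{|z|\leq20}|q|=O(\max_{|z|\leq1}|q|)$. By Jensen's formula and the Borel--Carath\'eodory inequality (see~\cite[\S3.9, Lemma~$\alpha$]{Ti}), it follows that $q'/q=\sum_\zeta1/(z-\zeta)+O(1)$ for $|z|\leq3$, the sum being over $O(1)$ zeros of $q$. Let $Y$ consist of $0$ and of these zeros, for all the coordinates. Then
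$$|\ell''(z)|=O\bigl(|\ell'(z)|/\dist(z,Y)\bigr)\quad\text{for }0<|z|\leq3 .$$
For $z_1/2\leq|z|\leq3$, we also have $M^{-O(1)}\leq|\ell'(z)|\leq M^{O(1)}$ and $|\ell''(z)|\leq M^{O(1)}$, because $g$ can vanish only at $0$. In this annulus we therefore get $|\ell''|=O(|\ell'|/d)$, where
$$d(z)=\max\bigl(\dist(z,Y),M^{-b'}\bigr)$$
and $b'$ is a large constant. The function $d$ is $1$-Lipschitz, and $d(z)\leq|z|$ in the annulus.

For $z_*\in[z_1,1]$ put $R=c_0d(z_*)$, where $c_0\leq1/40$ is a small constant. By Gronwall's inequality, $|\ell'(z)|/|\ell'(z_*)|$ lies in $[1/2,2]$ for $|z-z_*|<20R$. Thus $z(u)=z_*+Ru$ defines an arc of speed $R|\ell'(z_*)|$. Start from $z_*=z_1$, and replace $z_*$ by $z_*+R$ until the point $1$ is covered. Each step contributes at least $c_0/2$ to $\int_0^2dz/d(z)=O(L)$, so there are $O(L)$ steps. This proves the lemma if $m=0$.

Assume $m\neq0$, and let $v_*\leq-bL$. For $|v-v_*|<|v_*|/2$ and $b$ large, we have
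$$|S^Tg(e^v)-S^Tm|=O(\Delta M^{-b/2})\leq|S^Tm|/2 .$$
Hence $\log z(u)=v_*+|v_*|u/40$ defines an arc of speed $|v_*|\,|S^Tm|/40$. Taking $v_*$ in a geometric progression, we cover the range $-M^a\leq\log z\leq-bL$ with $O(L)$ such arcs.
\end{proof}

These arcs do not depend on the $\xi_i$. Let $A\geq1$ be a constant, to be fixed after the next lemma. For an arc $\gamma$ of speed $\Lambda$, put
$$\rho=\min\Bigl(1,\frac{A\kappa tL}{\Lambda}\Bigr),\qquad r=\frac1{4n}\min\Bigl(1,\frac1\Lambda\Bigr)\leq\rho .$$
The \emph{test points} of the arc are the multiples $u_0$ of $\rho$ in $[-1,1]$. The \emph{windows} $[u_0-\rho,u_0+\rho]$ cover $[-1,1]$, and each point lies in at most three of them. There are $M^{O(1)}$ test points in all, with an exponent independent of $A$. For a test point $u_0$ and an interval $\Sigma\subset\R$, put
$$\lambda_i=\langle\xi_i,\gamma'(u_0)\rangle,\qquad I(\Sigma)=\{i:\lambda_i\in\Sigma\},\qquad e_\xi(u)=e^{\langle\xi,\gamma(u)-\gamma(u_0)\rangle}.$$
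We write $\|\cdot\|$ for the supremum norm on $[u_0,u_0+r]$. On this interval $1/e\leq e_\xi\leq e$ for all $\xi\in[0,1]^n$.

\begin{lemma}\label{L:random}
There is a constant $C_1\geq1$, independent of $A$, such that with probability at least $1-2\delta/3$ the following holds for all test points, all intervals $\Sigma$ and all real numbers $w_i$:
\begin{gather}
|I(\Sigma)|\leq C_1\Bigl(\frac{\kappa t|\Sigma|}{\Lambda}+L\Bigr),\label{E:count}\\
\Bigl\|\sum_{i\in I(\Sigma)}w_ie_{\xi_i}\Bigr\|\geq e^{-C_1L|I(\Sigma)|}\max_{i\in I(\Sigma)}|w_i| .\label{E:cancel}
\end{gather}
\end{lemma}

\begin{proof}
Fix a test point, and choose a coordinate $j$ with $|\gamma_j'(u_0)|\geq\Lambda/(2n)$.

The $\lambda_i$ are independent, they lie in $[-2\Lambda,2\Lambda]$, and $\Prob(\lambda_i\in\Sigma)\leq2n\kappa|\Sigma|/\Lambda+\varepsilon$. Cut $[-2\Lambda,2\Lambda]$ into $\lceil4\kappa t\rceil$ equal cells. It suffices to prove~\eqref{E:count} for the $M^{O(1)}$ unions of consecutive cells. By Chernoff's bound, $\Prob(|I(\Sigma)|\geq y)\leq2^{-y}$ as soon as $y$ is at least six times the expectation of $|I(\Sigma)|$. So for $C_1$ large, \eqref{E:count} holds at all test points with probability at least $1-\delta/3$.

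We turn to~\eqref{E:cancel}. By~\eqref{E:curvature}, we have $|\gamma_j'|\geq\Lambda/(4n)$ on $[u_0,u_0+r]$. Thus $\gamma_j-\gamma_j(u_0)$ maps this interval onto an interval with an endpoint at $0$, whose length $\omega$ satisfies $M^{-O(1)}\leq\omega\leq1$. Let $V$ be a fixed space of continuous functions on $[u_0,u_0+r]$ of dimension at most $s<t$, and let $0<\eta\leq1$. We claim that for each $i$
\begin{equation}\label{E:distance}
\Prob\bigl(\dist(e_{\xi_i},V)<\beta_s\bigr)\leq s(2\kappa\eta+\varepsilon),\qquad\text{where }\beta_s=\frac1{et}\Bigl(\frac{\eta\omega}{11t}\Bigr)^s .
\end{equation}
Fix all the coordinates of $\xi_i$ but the $j$-th, and denote by $\xi(y)$ the point obtained when this coordinate equals $y$. Call $y\in[0,1]$ bad if $\dist(e_{\xi(y)},V)<\beta_s$. Suppose that there are bad values $y_0,\dots,y_s$ at mutual distances at least $\eta$. Choose $v_k\in V$ with $\|e_{\xi(y_k)}-v_k\|<\beta_s$. There is a relation $\sum w_kv_k=0$ with $\max|w_k|=1$, and then $\|\sum w_ke_{\xi(y_k)}\|<t\beta_s$. However,
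$$\sum_kw_ke_{\xi(y_k)}(u)=e_{\xi(0)}(u)\sum_kw_ke^{y_k(\gamma_j(u)-\gamma_j(u_0))},$$
which has norm at least $t\beta_s$ by Lemma~\ref{L:turan}. This contradiction shows that the bad values are covered by $s$ intervals of length $2\eta$, and~\eqref{E:distance} follows from~\eqref{E:spread}.

Now fix $i$ and condition on the other $t-1$ points. As $\Sigma$ varies, the set $I(\Sigma)\setminus\{i\}$ takes at most $t^2$ values, and these are determined by the other points. Apply~\eqref{E:distance} to the span of the functions $e_{\xi_k}$ indexed by each of these sets, with $s$ equal to the size of the set. Sum over the sets, over $i$ and over the test points, and take for $\eta$ a small enough fixed power of $M$. With probability at least $1-\delta/3$, for all $\Sigma$ and all $i\in I(\Sigma)$, the distance from $e_{\xi_i}$ to the span of the other functions indexed by $I(\Sigma)$ is at least $\beta_{|I(\Sigma)|-1}\geq e^{-C_1L|I(\Sigma)|}$. Choosing $i$ with $|w_i|$ maximal gives~\eqref{E:cancel}.
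\end{proof}

We fix $A=50C_1^2$, and assume from now on that the conclusions of Lemmas~\ref{L:end} and~\ref{L:random} hold. This event has probability at least $1-\delta$ and does not involve the coefficients of $f$. The rest of the proof is deterministic.

\begin{proposition}\label{P:arc}
On each arc, $f$ has $O(\kappa tL+tL^8)$ zeros with $u\in[-1,1]$.
\end{proposition}

\begin{proof}
Write $f_i=\pm e^{\varphi_i}$, where $\varphi_i(u)=\log|c_i|+\langle\xi_i,\gamma(u)\rangle$. On $[-10,10]$ put
$$\Phi(u)=\max_i\varphi_i(u)+\Lambda u^2 .$$
By~\eqref{E:curvature}, each $\varphi_i+\Lambda u^2$ has second derivative at least $\Lambda$. Hence $\Phi-\Lambda u^2/2$ is convex. Denote by $\Phi'$ the right derivative of $\Phi$, so that $|\Phi'|\leq22\Lambda$. To a test point $u_0$ we attach
$$\sigma=\Phi'(u_0+8\rho)-\Phi'(u_0-8\rho)\geq16\Lambda\rho .$$
The sum of these numbers over the test points telescopes, and so
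\begin{equation}\label{E:telescope}
\sum_{u_0}\sigma\rho=O(\Lambda\rho)=O(\kappa tL).
\end{equation}

\smallskip
\emph{Size of the terms near a test point.} Let $f_{i_0}$ be a term of largest modulus at $u_0$, and put $\psi_i=\varphi_i-\varphi_{i_0}$ and $\mu_i=\lambda_i-\lambda_{i_0}$. The convex function $\varphi_{i_0}+\Lambda u^2$ touches $\Phi$ from below at $u_0$. Its slope $\tau$ at $u_0$ is thus a subgradient of $\Phi$, and for real $y$ with $|y|\leq8\rho$ we get
$$\psi_i(u_0+y)\leq\Phi(u_0+y)-\Phi(u_0)-\tau y\leq\sigma|y| .$$
On the other hand, for complex $y$ with $|y|\leq8\rho$, \eqref{E:curvature} gives
$$|\psi_i(u_0+y)-\psi_i(u_0)-\mu_iy|\leq32\Lambda\rho^2\leq2\sigma\rho .$$
Taking $y=\pm8\rho$, we obtain $\psi_i(u_0)+8\rho|\mu_i|\leq10\sigma\rho$. Using the last display again, we conclude that
\begin{equation}\label{E:size}
|f_i/f_{i_0}|\leq\exp\bigl(12\sigma\rho-\rho|\mu_i|\bigr)\quad\text{on the disc }|u-u_0|\leq7\rho .
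\end{equation}

If $\rho=1$, there are three windows. Apply~\eqref{E:cancel} with $\Sigma=\R$ and $w_i=f_i(u_0)$, where $w_i=0$ if $c_i=0$. It gives a point $u_1\in[u_0,u_0+r]$ at which $|f/f_{i_0}|\geq e^{-C_1tL-1}$. By~\eqref{E:jensen}, \eqref{E:telescope} and~\eqref{E:size}, each window contains $O(\kappa tL)$ zeros, and we are done. So we assume that $\rho=A\kappa tL/\Lambda$.

\smallskip
\emph{Zeros in one window.} Put
$$K=A\max(\sigma\rho,L^2),\qquad\Sigma=[\lambda_{i_0}-2K/\rho,\ \lambda_{i_0}+2K/\rho].$$
Note that $K\geq50$, $\log t\leq K/50$ and $\sigma\rho\leq K/50$. By~\eqref{E:count},
\begin{equation}\label{E:few}
C_1L|I(\Sigma)|\leq C_1^2\Bigl(\frac{4K}{A}+L^2\Bigr)\leq\frac{K}{10}.
\end{equation}
By~\eqref{E:size}, on the window we have
\begin{equation}\label{E:small}
|f_i/f_{i_0}|\leq e^{-K}\quad\text{for }i\notin I(\Sigma).
\end{equation}
Let $I$ be a subset of $I(\Sigma)$ containing $i_0$, and let $F_I$ be the sum of the terms of $f$ with index in $I$. By~\eqref{E:cancel} and~\eqref{E:few},
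\begin{equation}\label{E:large}
|F_I/f_{i_0}|\geq e^{-K/10-1}\geq e^{-K/5}\quad\text{at some point of }[u_0,u_0+r].
\end{equation}
For $I=I(\Sigma)$ this yields a point $u_1$ of the window at which
$$|f/f_{i_0}|\geq e^{-K/5}-te^{-K}\geq e^{-K/4}.$$
By~\eqref{E:size}, $|f/f_{i_0}|\leq e^{K/2}$ on the disc $|u-u_1|\leq6\rho$. Hence, by~\eqref{E:jensen}, the window contains at most $K$ zeros of $f$.

It follows from~\eqref{E:telescope} that the windows with $\sigma\rho\geq L^2$ contain $O(\kappa tL)$ zeros in total.

\smallskip
\emph{The remaining windows.} They all have the same value $K=AL^2$, and by~\eqref{E:few} they satisfy $|I(\Sigma)|\leq k$ for some $k=O(L)$. We bound the number of those which contain a zero. Let $u_*$ be a zero of $f$ in such a window, and put
$$I=\{i:\ |f_i(u_*)|>e^{-K}|f_{i_0}(u_*)|\}.$$
This is a leading set which contains $i_0$. By~\eqref{E:small} it is contained in $I(\Sigma)$, so it has at most $k$ elements. Since $f(u_*)=0$, we have $|F_I/f_{i_0}|\leq te^{-K}<e^{-K/2}$ at $u_*$. Comparing with~\eqref{E:large}, we see that one of the two functions
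$$F_I\pm e^{-K/2}f_{i_0}$$
has a zero in the window. It does not vanish at $u_*$, so it is not identically zero.

By Lemma~\ref{L:leading}, there are $O(k^2tL)$ choices for $I$, $i_0$ and the sign. By Lemma~\ref{L:cubic}, each of the resulting functions has $O(k^3)$ zeros, and each zero lies in at most three windows. So $O(k^5tL)=O(tL^6)$ of the remaining windows contain a zero of $f$. Each of them contains at most $AL^2$ zeros, which proves the proposition.
\end{proof}

It remains to count the zeros with $0<z\leq z_0$ on a branch with $m=0$. The terms $f_i$ are then holomorphic on the disc $|z|\leq8z_0$. Since $\Delta z_0\leq1$, they satisfy $|f_i(z)|=O(|f_i(z_0)|)$ on this disc. Apply~\eqref{E:cancel} with $\Sigma=\R$ at the test point $0$ of the arc with $z(0)=z_0$. It gives a point of $[z_0,2z_0]$ at which $|f|\geq e^{-C_1tL}\max_i|f_i(z_0)|$. By~\eqref{E:jensen}, centered at this point and with $z_0$ in place of $\rho$, there are $O(tL)$ zeros in $]0,z_0]$.

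Together with Lemma~\ref{L:end}, Lemma~\ref{L:cover} and Proposition~\ref{P:arc}, this shows that $f$ has $O(\kappa tL^2+tL^9)$ zeros with $0<z\leq1$ on each branch. These pieces cover all but $O(1)$ points of $X_+$, and Theorem~\ref{T:main} is proved.

\section{Trinomials and optimality}

We now prove Theorem~\ref{T:trinomial}. Choose the $t+3$ points independently and uniformly in $\{0,\dots,D\}^2$. The coordinates of these points, divided by $D$, satisfy~\eqref{E:spread} with $\kappa=1$ and $\varepsilon=1/D$. Let $E$ be the matrix with columns $a_1-a_0$ and $a_2-a_0$, and put $\theta=\delta/12$. We may assume that $D\geq1/\theta$.

\begin{lemma}\label{L:area}
With probability at least $1-\delta/2$, we have $|\det E|\geq\theta^2D^2$.
\end{lemma}

\begin{proof}
The first coordinate of $a_1-a_0$ has modulus less than $\theta D$ with probability at most $2\theta+1/D\leq3\theta$. Otherwise, $\det E$ is an affine function of the second coordinate of $a_2$, with slope of modulus at least $\theta D$. Its modulus is then less than $\theta^2D^2$ with probability at most $3\theta$.
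\end{proof}

Fix $a_0,a_1,a_2$ satisfying this inequality, and put $S=DE^{-1}$. Then $\|S\|\leq2/\theta^2$ and $\|S^{-1}\|\leq2$. The change of coordinates $y_1=x^{a_1-a_0}$, $y_2=x^{a_2-a_0}$ is a bijection of the positive quadrant. It turns the system into
$$b_0+b_1y_1+b_2y_2=\sum_{i=1}^tc_iy^{S\xi_i}=0,\qquad\xi_i=p_i/D .$$
Multiplying $y_1$ and $y_2$ by positive constants brings the first equation to the form $\pm y_1\pm y_2=1$, and only multiplies each $c_i$ by a positive constant. Let $X$ be the union of these four lines. Whatever the coefficients, the number of positive solutions is at most $N_X(S\xi_1,\dots,S\xi_t)$. We apply Theorem~\ref{T:main} to this fixed curve, with $\Delta=2/\theta^2$, $\kappa=1$ and $\delta/2$ in place of $\delta$. Here
$$M=576\,t/\delta^3\leq(t/\delta)^8,$$
so the condition on $\varepsilon=1/D$ holds if the constant in Theorem~\ref{T:trinomial} is large enough. This gives the upper bound with probability at least $1-\delta$.

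For the lower bound, choose the $b_j$ so that the first equation becomes $y_1+y_2=1$, and choose $t-1$ positive points on this line. Asking the second equation to hold at these points imposes $t-1$ homogeneous linear conditions on $c\in\R^t$, which have a non-zero solution. This completes the proof of Theorem~\ref{T:trinomial}.

The same argument gives $N_X(p_1,\dots,p_t)\geq t-1$ for all exponents as soon as $X_+$ is infinite. For bounded $\kappa$, the bound of Theorem~\ref{T:main} is therefore also optimal up to the logarithmic factor.

\end{document}
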